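\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\EE{\mathbb E}
\newcommand\D{\mathcal D}
\newcommand\A{\mathcal A}
\newcommand\N{\mathcal N}
\newcommand\SL{\sqrt L}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\ls{\lesssim}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Spectral multipliers of critical smoothness]{Restriction estimates and spectral multipliers of critical smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a non-negative self-adjoint operator with finite speed propagation on a doubling space of dimension $n$. Chen, Ouhabaz, Sikora and Yan showed that an $L^p\to L^2$ restriction type condition yields spectral multiplier theorems for every order of smoothness larger than $\alpha=n(1/p-1/2)$. We reach the order $\alpha$ itself. Under their condition, with $1/q<\alpha$, compactly supported multipliers in $B^\alpha_{q,r}$ map $L^p$ to $L^{p,r}$ for all finite $r\in[p,p']$, and this range is optimal. We also prove H\"ormander type theorems of critical order. On $\RR^n$ they give endpoint bounds for radial multipliers beyond the Stein-Tomas range, and in the plane for all $1<p<4/3$.
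\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

H\"ormander's multiplier theorem asks for more than $n/2$ derivatives, and in return $F(\sqrt{-\Delta})$ is bounded on $L^p(\RR^n)$ for all $1<p<\infty$. For a single exponent $p<2$ the natural threshold is
$$\alpha(p)=n\Big(\frac1p-\frac12\Big).$$
This paper concerns multipliers with exactly $\alpha(p)$ derivatives.

We work in the setting of Chen, Ouhabaz, Sikora and Yan \cite{COSY}. Throughout, $(X,d,\mu)$ is a metric measure space whose volume function $V(x,\rho)=\mu(B(x,\rho))$ satisfies $V(x,\la\rho)\le C\la^nV(x,\rho)$ for $\la\ge1$. The operator $L$ is non-negative and self-adjoint on $L^2(X)$. It has the finite speed propagation property (FS): the kernel of $\cos(t\SL)$ is supported where $d(x,y)\le |t|$. The restriction type condition of \cite{COSY} is
$$
\|F(\SL)\one_{B(x,\rho)}\|_{p\to2}\le CV(x,\rho)^{\frac12-\frac1p}(R\rho)^{\alpha(p)}\|F(R\cdot)\|_q
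\leqno{\rm (ST^q_{p,2})}
$$
for $x\in X$, $R\rho\ge1$ and bounded Borel functions $F$ supported in $[0,R]$. Here $1\le p<2$ and $1\le q\le\infty$. The condition becomes weaker as $q$ increases. For $q=\infty$ it is equivalent to an $L^p\to L^2$ bound for the heat semigroup \cite[Proposition 2.3]{COSY}, which holds under Gaussian heat kernel bounds.

Fix $\eta\in C_c^\infty(1/2,2)$ with $\sum_{j\in\ZZ}\eta(2^{-j}\la)=1$ for $\la>0$. Theorem A of \cite{COSY} draws two conclusions from ${\rm(ST^q_{p,2})}$. Compactly supported even multipliers in $W^{\beta,q}$, $\beta>\alpha(p)$, are bounded on $L^p$; the proof gives this for the Besov space $B^{\alpha(p)}_{q,1}$. Multipliers with $\sup_t\|\eta F(t\cdot)\|_{W^{\beta,q}}<\infty$, $\beta>\max\{\alpha(p),1/q\}$, are bounded on $L^u$ for $p<u<p'$. The abstract H\"ormander type theorems in \cite{DOS,KU,SYY} also require more than the critical smoothness.

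More is known for classical operators. Put
$$\N^\alpha_{q,r}(F)=|F(0)|+\sup_{t>0}\|\eta F(t\cdot)\|_{B^\alpha_{q,r}}$$
and consider the Lorentz space estimate
\begin{equation}\label{main}
\|F(\SL)\|_{L^p\to L^{p,r}}\le C\,\N^{\alpha(p)}_{q,r}(F).
\end{equation}
Lee, Rogers and Seeger \cite{LRS2} proved \eqref{main} for the Laplacian on $\RR^n$ when $q=2$, $p\le r\le\infty$ and $1<p<2(n+1)/(n+3)$. They asked for a proof beyond the Stein-Tomas range. Kim \cite{Kim} obtained the same result on compact manifolds, improving earlier work of Seeger \cite{Se3}. These proofs build on \cite{HNS}. They use pointwise decay of kernels and a restriction estimate for an exponent larger than $p$. At $p=2(n+1)/(n+3)$ there are Tao's weak type bound for Bochner-Riesz means \cite{Tao} and results for Besov index $1$; see \cite{Se1,Se2,BRS}.

We determine how much of \eqref{main} follows from the abstract hypotheses. Our first result treats compactly supported multipliers.

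\medskip
\noindent{\bf Theorem A.} {\it Suppose that ${\rm(ST^q_{p,2})}$ holds, where $1\le p<2$ and $1/q<\alpha(p)$. Let $p\le r\le p'$ and $r<\infty$. Then for every even $F$ supported in $[-1,1]$,
$$\sup_{t>0}\|F(t\SL)\|_{L^p\to L^{p,r}}\le C\|F\|_{B^{\alpha(p)}_{q,r}}.$$
In particular, $F(t\SL)$ is bounded on $L^p(X)$ if $F\in B^{\alpha(p)}_{q,p}$.}
\medskip

The inequality $1/q<\alpha(p)$ is the condition under which $B^{\alpha(p)}_{q,r}$, $r>1$, consists of bounded functions. We always take their continuous representatives.

For general multipliers we also use the following condition:
$$
\sup_{t>0}\|F(t\SL)\|_{p\to p}\le C\|F\|_{B^{\alpha(p)}_{q,1}},\qquad F\in C_c^\infty(1/2,2).
\leqno{\rm (M^q_p)}
$$
It follows from ${\rm(ST^q_{p,2})}$, but may hold when the latter fails.

\medskip
\noindent{\bf Theorem B.} {\it Let $1\le p_0<p<2$ and $1/q<\alpha(p)$, and suppose that ${\rm(ST^\infty_{p_0,2})}$ holds. Then \eqref{main} is true in each of the following cases:
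\begin{itemize}
\item[(i)] ${\rm(ST^q_{p,2})}$ holds and $2\le r<p'$;
\item[(ii)] ${\rm(M^q_{p_1})}$ holds for some $p_1\in(p,2)$, and $p\le r\le p'$.
\end{itemize}}
\medskip

For $q=r=2$, assertion (i) allows the critical Sobolev space $W^{\alpha(p),2}$ at the exponent $p$ of the restriction estimate. Assertion (ii) has the following consequence, which assumes nothing about $L$ beyond the hypotheses of \cite{COSY}.

\medskip
\noindent{\bf Corollary C.} {\it Suppose that ${\rm(ST^{q_0}_{p_0,2})}$ holds and that $p_0<p<2$. If $q=\infty$ or $q\alpha(p)>\max\{1,q_0\alpha(p_0)\}$, then \eqref{main} holds for $p\le r\le p'$.}
\medskip

By Sobolev embedding and duality this contains \cite[Theorem A(ii)]{COSY}. Under Gaussian bounds it shows that $\N^{\alpha(p)}_{\infty,p}(F)<\infty$ suffices for boundedness on $L^p$ and $L^{p'}$, for every $1<p<2$.

The conditions $r\le p'$ and $r\ge2$ do not occur in \cite{LRS2,Kim}. Neither can be removed.

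\medskip
\noindent{\bf Theorem D.} {\it
\begin{itemize}
\item[(i)] Let $L=-d^2/dx^2$ on $\RR$, $1\le p<2$ and $1/q<\alpha(p)$. Then ${\rm(ST^q_{p,2})}$ holds. For $1\le r\le\infty$ and $p\le b\le\infty$, the estimate
$$\sup_{t>0}\|F(t\SL)\|_{L^p\to L^{p,b}}\le C\|F\|_{B^{\alpha(p)}_{q,r}}$$
holds for all even $F$ supported in $[-1,1]$ if and only if $r\le\min\{b,p'\}$ and $r<\infty$.
\item[(ii)] There is a metric graph, with $n=1$, whose Laplacian has the following property for every $1<p<2$. Condition ${\rm(ST^q_{p,2})}$ holds with $q=3/\alpha(p)$, but the estimate $\|F(\SL)\|_{L^p\to L^{p,b}}\le C\N^{\alpha(p)}_{q,1}(F)$ fails for all $p\le b<2$.
\end{itemize}}
\medskip

Some questions remain. We do not know whether Theorem B(i) holds for $r=p'$, or without ${\rm(ST^\infty_{p_0,2})}$. The examples in Theorem D have $n=1$ and $q>2$, so they do not exclude larger ranges for narrower classes of operators. Our theorems do not contain the case $r>p'$ of \cite{LRS2,Kim}, nor the weak type bound for Bochner-Riesz means in \cite{COSY}.

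The proofs rest on one observation. The part of $F(\SL)$ with propagation $2^k$ is usually estimated by applying ${\rm(ST^q_{p,2})}$ on balls of radius $2^k$. We apply it on smaller balls as well, after factoring the multiplier through a band-limited majorant. This step is inspired by the decompositions of Bochner-Riesz multipliers due to Christ \cite{Ch1} and Tao \cite{Tao}. It shows that, measured in $L^{p'}$, the output of each part concentrates on a thin set. Different parts are then almost disjointly supported, and a stopping time argument sums them.

Theorems A and B and Corollary C are proved in Part 1. There we also show that, if $\mu(X)<\infty$, a spectral cluster condition can replace ${\rm(ST^q_{p,2})}$ in Theorems A and B. Part 2 contains the proof of Theorem D, and Part 3 the applications.

\part{Restriction estimates imply critical spectral multipliers}

\section{Restriction type condition}

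\noindent{\bf 2.1. Notation.}
We write $\av f_{u,E}=(\mu(E)^{-1}\int_E|f|^u\,d\mu)^{1/u}$, with the usual meaning for $u=\infty$. The maximal operator $M_uf(y)=\sup_{B\ni y}\av f_{u,B}$, taken over balls, is bounded on $L^{v,b}$ for $u<v<\infty$. Operators are always applied to functions in $L^2$.

We use Christ's dyadic cubes \cite{Ch2}. Repeating generations if necessary, we obtain nested partitions $\D_k$, $k\in\ZZ$, of $X$ up to null sets, such that
$$B(x_Q,c2^k)\subset Q\subset B(x_Q,2^k),\qquad Q\in\D_k.$$
Each cube carries its generation $k(Q)$ as a label, and $Q'\subset Q$ includes the requirement $k(Q')\le k(Q)$. The balls $Q^*=B(x_Q,2^{k+2})$, $Q\in\D_k$, have bounded overlap, and $\mu(Q^*)\ls\mu(Q)$. For $m\ge0$ we write
$$\EE_{Q,m}A(Q')=\frac1{\mu(Q)}\sum_{Q'\in\D_{k(Q)-m},\ Q'\subset Q}\mu(Q')A(Q').$$

Let $F=\sum_{\ell\ge0}F^{(\ell)}$ be the Littlewood-Paley decomposition on $\RR$, with even cutoffs and $\supp\widehat{F^{(\ell)}}\subset[-2^\ell,2^\ell]$. Then
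$$\|F\|_{B^\alpha_{q,r}}=\big\|(2^{\ell\alpha}\|F^{(\ell)}\|_q)_{\ell\ge0}\big\|_{\ell^r},\qquad \|F^{(\ell)}\|_\infty\ls2^{\ell/q}\|F^{(\ell)}\|_q.$$
If $H$ is even and $\widehat H\in L^1$ is supported in $[-\rho,\rho]$, then (FS) and Fourier inversion show that $H(t\SL)$ has propagation at most $t\rho$. This means that its kernel is supported where $d(x,y)\le t\rho$.

We fix an even Schwartz function $\theta\ge0$ with $\theta\ge1$ on $[-2,2]$ and $\supp\widehat\theta\subset[-1,1]$, and we put $\psi(\la)=\la^2\theta(\la)$.

\medskip
\noindent{\bf 2.2. A local form of the condition.}
Let $[F]_{\rho,q}$ be the $\ell^q$ norm of the sequence $\sup\{|F(\la)|:i/\rho\le\la<(i+1)/\rho\}$, $i\ge0$. We only need that
$$
\|F(\SL)\one_{B(x,\rho)}\|_{p\to2}\le CV(x,\rho)^{\frac12-\frac1p}(R\rho)^{\alpha(p)-\frac1q}[F]_{\rho,q}
\leqno{\rm (LR^q_p)}
$$
for $\supp F\subset[0,R]$ and $R\rho\ge1$. This follows from ${\rm(ST^q_{p,2})}$, because $\|F(R\cdot)\|_q\le(R\rho)^{-1/q}[F]_{\rho,q}$.

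If $\mu(X)<\infty$ and $1/q<\alpha(p)$, it also follows from the spectral cluster condition ${\rm(SC^{q,1}_{p,2})}$ of \cite{COSY}. That condition bounds the left side by
$$CV(x,\rho)^{\frac12-\frac1p}(N\rho)^{\alpha(p)}N^{-\frac1q}[F]_{1,q},\qquad N=\lfloor R\rfloor+1.$$
For $\rho\le1$ use $N\le2R$ and $[F]_{1,q}\ls\rho^{-1/q}[F]_{\rho,q}$. For $\rho>1$ recall that $X$ is bounded, apply the condition on a fixed ball equal to $X$, and use $N\le2R\rho$ and $[F]_{1,q}\ls[F]_{\rho,q}$.

\begin{proposition}\label{two}
Assume ${\rm(LR^q_p)}$, and let $\eps=\alpha(p)-1/q>0$. Let $j,k\in\ZZ$ with $\ell=j+k\ge0$, and let $H\in L^q(\RR)$ be even with $\supp\widehat H\subset[-2^\ell,2^\ell]$. Put
$$T=(\varphi H)(2^{-j}\SL),\qquad a=2^{\ell\alpha(p)}\|H\|_q,$$
where $\varphi$ is $\theta$ or $\psi$. Then $T$ has propagation at most $2^{k+1}$, and $\|T\|_{2\to2}\ls2^{-\eps\ell}a$. Moreover, for $Q\in\D_k$ and $0\le m\le\ell$,
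\begin{equation}\label{thin}
\big(\EE_{Q,m}\av{Tg}_{p',Q'}^2\big)^{1/2}\ls2^{-\eps m}a\,\av g_{2,Q^*}.
\end{equation}
\end{proposition}

\begin{proof}
The first two assertions follow from Section 2.1 and do not use ${\rm(LR^q_p)}$.

Put $N=2^{\ell-m}$ and $A=2^{\ell/q}\|H\|_q$, so that $N^\eps A=2^{-\eps m}a$. Let $c_i$ be the supremum of $|\varphi H|$ on $[i/N,(i+1)/N)$. The Plancherel-P\'olya inequality gives $[H]_{N,q}\le[H]_{2^\ell,q}\ls A$. Hence $\|((1+i/N)^Mc_i)_{i\ge0}\|_{\ell^q}\le C_MA$ for every $M$. Define
$$\Theta(\la)=\sum_{i\ge0}c_i\big(\theta(N\la-i)+\theta(N\la+i)\big).$$
Then $\Theta$ is even, $\Theta\ge|\varphi H|$, and $\widehat\Theta\in L^1$ is supported in $[-N,N]$. The decay of $\theta$ and Young's inequality for sequences give $[(1+\la)^M\Theta]_{N,q}\le C_MA$.

Let $U=\Theta(2^{-j}\SL)$ and $Q'\in\D_{k-m}$. Cut $\Theta$ into its restrictions to $[0,1)$ and to $[2^{\nu-1},2^\nu)$, $\nu\ge1$. Apply ${\rm(LR^q_p)}$ to each piece, with $\rho=2^{k-m}$ and $R=2^{j+\nu}$. Taking $M>\eps$ and summing over $\nu\ge0$, we get
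$$\|\one_{Q'}U\|_{2\to p'}=\|U\one_{Q'}\|_{p\to2}\ls\mu(Q')^{\frac1{p'}-\frac12}N^\eps A.$$
Since $U$ has propagation at most $2^{k-m}$, it follows that
\begin{equation}\label{U}
\av{Uh}_{p',Q'}\ls2^{-\eps m}a\,\av h_{2,(Q')^*},\qquad h\in L^2.
\end{equation}

On $Q$ we have $Tg=T(g\one_{Q^*})$. As $|\varphi H|\le\Theta$, the spectral theorem gives $T(g\one_{Q^*})=Uh$ for some $h$ with $\|h\|_2\le\|g\one_{Q^*}\|_2$. Now square \eqref{U}, multiply by $\mu(Q')$ and sum over $Q'\subset Q$. The bounded overlap of the balls $(Q')^*$ yields \eqref{thin}.
\end{proof}

\section{Sums of thin functions}\label{sthin}

This section does not involve $L$. Fix $1<p<2$, $P=p'$, $\eps>0$ and a measurable function $\kappa\colon X\to\ZZ$, which plays the role of a smallest scale. No constant below depends on $\kappa$. For a cube $Q$ put $Q^\circ=\{y\in Q:\kappa(y)\le k(Q)\}$ and
$$\|h\|_Q=\sup_{m\ge0}2^{\eps m}\big(\EE_{Q,m}\av{h\one_{(Q')^\circ}}_{P,Q'}^2\big)^{1/2}.$$
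Since $P>2$, Minkowski's inequality gives
\begin{equation}\label{conv}
\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_Q^2\le\sum_j\|h_j\|_Q^2.
\end{equation}
The symbols $h_Q$ and $h_{j,Q}$ always denote non-negative functions vanishing outside $Q^\circ$. By monotone convergence we may assume in the proofs that $Q$ runs over a finite family $\A$.

\begin{lemma}\label{disj}
\begin{itemize}
\item[(a)] If all cubes of $\A$ lie in a cube $S$ and $\|h_Q\|_Q\le b_{k(Q)}$, then $\|\sum_{\A}h_Q\|_P^P\ls\mu(S)\sum_kb_k^P$.
\item[(b)] If $0<u<P$ and $\|h_Q\|_Q\le c_Q\le\Lambda$, then $\|\sum_{\A}h_Q\|_P^P\ls\Lambda^{P-u}\sum_{\A}c_Q^u\mu(Q)$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $\|h_Q\|_Q\le b_{k(Q)}$, where $b_{k-m}\le2^{\eps m/P}b_k$ for all $k$ and all $m\ge0$. We claim that
\begin{equation}\label{claim}
\Big\|\sum_\A h_Q\Big\|_P^P\ls\sum_\A b_{k(Q)}^P\mu(Q).
\end{equation}
Put $H_k=\sum_{\A\cap\D_k}h_Q$ and $x_k=b_k^P\sum_{\A\cap\D_k}\mu(Q)$. Taking $m=0$ in the definition of $\|\cdot\|_Q$ gives $\|H_k\|_P^P\le x_k$. H\"older's inequality on each cube of $\D_{k-m}$ gives
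$$\int H_k^2H_{k-m}^{P-2}\le b_{k-m}^{P-2}\sum_{Q\in\A\cap\D_k}\mu(Q)\,\EE_{Q,m}\av{h_Q\one_{(Q')^\circ}}_{P,Q'}^2\le2^{-\eps m}x_k.$$

We finish with a familiar almost orthogonality device. For an integer $N\ge P$,
$$\Big(\sum_kH_k\Big)^P\le\Big(\sum_kH_k^{P/N}\Big)^N\le N!\sum_{k_1\ge\dots\ge k_N}\ \prod_{i=1}^NH_{k_i}^{P/N}.$$
Write $H_{k_1}^PH_{k_N}^P=(H_{k_1}^2H_{k_N}^{P-2})(H_{k_1}^{P-2}H_{k_N}^2)$ and use H\"older's inequality with $N$ factors. The integral of the product is at most $2^{-\eps(k_1-k_N)/N}\max_ix_{k_i}$. At most $(2m+1)^N$ tuples with $k_1-k_N=m$ contain a given integer $k$. Summation proves \eqref{claim}.

For (a), apply \eqref{claim} to the majorant $\tilde b_k=\sup_{m\in\ZZ}2^{-\eps|m|/P}b_{k+m}$, which satisfies $\sum\tilde b_k^P\ls\sum b_k^P$.

For (b), apply \eqref{claim} with a constant sequence to the cubes with $2^{-\nu-1}\Lambda<c_Q\le2^{-\nu}\Lambda$. The $P$-th power of the norm of their sum is at most $C(2^{-\nu}\Lambda)^{P-u}\sum_\A c_Q^u\mu(Q)$. The norms can then be summed over $\nu\ge0$.
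\end{proof}

For a sequence $v$ we write $v[k,m]=\sum_{i=k}^mv_i$.

\begin{lemma}\label{weight}
Let $1\le s\le r\le u<\infty$ with $s<u$. Let $a_k\ge0$ be finitely supported with $\|a\|_r\le1$. There is a sequence $v_k\ge0$ with $\sum v_k\le C$ such that, for all $m\in\ZZ$ and $D>0$,
$$\Big(\sum_{k\le m}a_k^u\,(D+v[k,m])^{-u/s}\Big)^{1/u}\le CD^{\frac1r-\frac1s}.$$
The constant depends only on $s,r,u$.
\end{lemma}

\begin{proof}
Put $w_k=a_k^r$, and omit terms with $w_k=0$. If $r>s$, take $v=w$. The sum is at most
$$\sum_{k\le m}w_k(D+w[k,m])^{\frac ur-\frac us-1}\le\int_D^\infty t^{\frac ur-\frac us-1}\,dt=CD^{\frac ur-\frac us}.$$

If $r=s$, put $\sigma=u/s>1$. We modify $w$ by a discrete Marcinkiewicz integral:
$$v_i=w_i\Big(1+\sum_{k\le i}\Big(\frac{w_k}{w[k,i]}\Big)^\sigma\Big).$$
Since $\sum_{i\ge k}w_iw[k,i]^{-\sigma}\le w_k^{1-\sigma}+\int_{w_k}^\infty t^{-\sigma}dt\ls w_k^{1-\sigma}$, we have $\sum v_i\ls1$. Fix $m$. For $k\le m$ put $t_k=(w_k/w[k,m])^\sigma$ and $\tau_k=\sum_{k'\le k}t_{k'}$. If $k\le i\le m$, then $v_i\ge(1+\tau_k)w_i$. Therefore
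$$\sum_{k\le m}\Big(\frac{w_k}{v[k,m]}\Big)^\sigma\le\sum_{k\le m}\frac{t_k}{(1+\tau_k)^\sigma}\le\int_0^\infty\frac{d\tau}{(1+\tau)^\sigma},$$
which gives the required bound.
\end{proof}

\begin{proposition}\label{scalar}
Let $p\le r\le P$ and $W\ge0$. If $\|h_Q\|_Q\le a_{k(Q)}\inf_QW$ for all $Q$, then
$$\Big\|\sum_Qh_Q\Big\|_P\ls\|a\|_r\|W\|_{L^{P,r'}}.$$
\end{proposition}

\begin{proof}
Assume that $\|a\|_r=\|W\|_{L^{P,r'}}=1$. For $i\in\ZZ$ put
$$D_i=\big(2^i\mu\{W>2^i\}^{1/P}\big)^{r'},\qquad\A_i=\{Q\in\A:2^i<\inf_QW\le2^{i+1}\}.$$
Then $\sum D_i\ls1$. The maximal cubes $S$ of $\A_i$ are disjoint subsets of $\{W>2^i\}$, so
\begin{equation}\label{tops}
\sum_S2^{iP}\mu(S)\le D_i^{P/r'}.
\end{equation}
Take $v$ from Lemma \ref{weight} with $s=p$ and $u=P$. If $Q\in\A_i$ lies in the maximal cube $S$, put $\omega_Q=D_i+v[k(Q),k(S)]$. Let $\omega_i(y)$ be the largest $\omega_Q$ with $y\in Q\in\A_i$, or $0$ if there is no such cube.

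Along the cubes containing $y$, the number $\inf_QW$ is monotone in $k(Q)$. Thus the different families $\A_i$ occupy disjoint intervals of generations at $y$, and
\begin{equation}\label{omega}
\sum_i\omega_i(y)\le\sum_iD_i+\sum_kv_k\ls1.
\end{equation}
Put $K_i=\sum_{Q\in\A_i}\omega_Q^{-1/p}h_Q$. By \eqref{omega} and H\"older's inequality,
$$\sum_Qh_Q\le\sum_i\omega_i^{1/p}K_i\ls\Big(\sum_iK_i^P\Big)^{1/P}.$$
Apply Lemma \ref{disj}(a) and Lemma \ref{weight} in each $S$. Together with \eqref{tops} they give
$$\|K_i\|_P^P\ls\sum_S2^{iP}\mu(S)D_i^{\frac Pr-\frac Pp}\le D_i^{P-\frac Pp}=D_i.$$
It remains to sum over $i$.
\end{proof}

\begin{proposition}\label{vector}
Let $2\le r<P$, $\sup_j\sum_ka_{j,k}^r\le1$ and $G=(\sum_j|g_j|^2)^{1/2}$. If $\|h_{j,Q}\|_Q\le a_{j,k(Q)}\av{g_j}_{2,Q^*}$ for all $j$ and $Q$, then
$$\Big\|\Big(\sum_j\Big(\sum_Qh_{j,Q}\Big)^2\Big)^{1/2}\Big\|_P\ls\|G\|_{L^{P,r'}}.$$
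\end{proposition}

\begin{proof}
Put $W=M_2G$, assume $\|W\|_{L^{P,r'}}=1$, and define $D_i$ and $\A_i$ as above. Fix $u\in(r,P)$. For each $j$, Lemma \ref{weight} with $s=2$ gives a sequence $v_j$. Put $\omega_{j,Q}=D_i+v_j[k(Q),k(S)]$. Then \eqref{omega} holds for each $j$. The Cauchy-Schwarz inequality in $i$ and the triangle inequality in $\ell^2$ give
$$\sum_j\Big(\sum_Qh_{j,Q}\Big)^2\ls\sum_iK_i^2,$$
where
$$K_i=\sum_{Q\in\A_i}\tilde h_Q,\qquad\tilde h_Q=\Big(\sum_j\omega_{j,Q}^{-1}h_{j,Q}^2\Big)^{1/2}.$$
By the triangle inequality in $L^{P/2}$ it suffices to prove $\|K_i\|_P^2\ls D_i$.

Fix a maximal cube $S\in\A_i$. For $k\le k(S)$ put $b_{j,k}=a_{j,k}(D_i+v_j[k,k(S)])^{-1/2}$. Then $(\sum_kb_{j,k}^u)^{1/u}\ls\beta$, where $\beta=D_i^{1/r-1/2}$. Let $Q\in\A_i$ and $Q\subset S$. We have $\sum_j\av{g_j}_{2,Q^*}^2\le\inf_QW^2\le4^{i+1}$. By \eqref{conv},
$$\|\tilde h_Q\|_Q\le c_Q:=\Big(\sum_jb_{j,k(Q)}^2\av{g_j}_{2,Q^*}^2\Big)^{1/2}\ls2^i\beta.$$
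Jensen's inequality gives $c_Q^u\ls2^{i(u-2)}\sum_jb_{j,k(Q)}^u\av{g_j}_{2,Q^*}^2$. All the balls $Q^*$ lie in $B=B(x_S,5\cdot2^{k(S)})$, and $\av G_{2,B}\le\inf_SW\le2^{i+1}$. Summing first within each generation, we obtain
$$\sum_{Q\in\A_i,\,Q\subset S}c_Q^u\mu(Q)\ls2^{i(u-2)}\sum_j\sum_kb_{j,k}^u\int_B|g_j|^2\ls(2^i\beta)^u\mu(S).$$
Lemma \ref{disj}(b) now gives $\int_SK_i^P\ls(2^i\beta)^P\mu(S)$. By \eqref{tops}, $\|K_i\|_P\ls\beta D_i^{1/r'}=D_i^{1/2}$.
\end{proof}

\section{Critical spectral multipliers - compactly supported functions}

\begin{theorem}\label{thA}
Theorem A holds with ${\rm(ST^q_{p,2})}$ replaced by ${\rm(LR^q_p)}$.
\end{theorem}

\begin{proof}
After dilating $F$ by a factor in $[1,2)$ we may assume that $t=2^{-j}$. Put $H=F/\theta$, extended by zero, and for $k\ge-j$ put
$$T_k=(\theta H^{(j+k)})(2^{-j}\SL),\qquad a_k=2^{(j+k)\alpha(p)}\|H^{(j+k)}\|_q.$$
Then $\|a\|_r\ls\|F\|_{B^{\alpha(p)}_{q,r}}$, and $F(t\SL)=\sum_{k\ge-j}T_k$ in operator norm on $L^2$. We use Section \ref{sthin} with $\kappa\equiv-j$, and only sum over cubes with $k(Q)\ge-j$. Let $\eps=\alpha(p)-1/q$.

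\smallskip
\noindent{\it Case} (1): $p>1$. Put $h_Q=\one_Q|T_{k(Q)}^*g|$. Proposition \ref{two} applies to $T_k^*$, and $(Q')^\circ$ is empty if $k(Q')<-j$. Hence $\|h_Q\|_Q\ls a_{k(Q)}\inf_QM_2g$. By Proposition \ref{scalar},
$$\|F(t\SL)^*g\|_{p'}\ls\|a\|_r\|g\|_{L^{p',r'}}.$$
The theorem follows by duality.

\smallskip
\noindent{\it Case} (2): $p=1$. For $Q\in\D_k$ write $T_k(f\one_Q)=\beta_Qe_Q$, where $\beta_Q\ge0$, $e_Q$ vanishes outside $Q^*$ and $\av{e_Q}_{2,Q^*}=1$. We discard cubes with $\beta_Q=0$. If $C$ is large, \eqref{thin} shows that $\phi_Q=\one_Q|T_k^*e_Q|/(Ca_k)$ satisfies
\begin{equation}\label{phi}
\phi_Q\le1,\qquad\EE_{Q,m}\av{\phi_Q}_{\infty,Q'}\le2^{-\eps m}\quad(0\le m\le j+k).
\end{equation}
Put $z_Q=\av{f\phi_Q}_{1,Q}$. From $\beta_Q\mu(Q^*)=\int_Qf\,\overline{T_k^*e_Q}$ we get $\beta_Q\ls a_kz_Q$. Thus
\begin{equation}\label{pt}
|F(t\SL)f|\ls\sum_Qa_{k(Q)}z_Q|e_Q|.
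\end{equation}
Integration proves the case $r=1$.

Let $1<r<\infty$, and choose $u\in(1,2)$ with $u\le r\le u'$. Since $z_Q\ls M_1f$ on $Q^*$, the right side of \eqref{pt} is at most
$$C(M_1f)^{1/u'}U,\qquad U=\sum_Qa_{k(Q)}z_Q^{1/u}|e_Q|.$$
The first factor has $L^{u',\infty}$ norm at most $C\|f\|_1^{1/u'}$. By H\"older's inequality for Lorentz spaces it is enough to prove
\begin{equation}\label{Uest}
\|U\|_{L^{u,r}}\ls\|a\|_r\|f\|_1^{1/u}.
\end{equation}

Put $\chi_Q=\phi_Q(|f|/z_Q)^{1/u'}$. Then $\mu(Q)z_Q^{1/u}=\int|f|^{1/u}\chi_Q$, and
$$\av{\chi_Q}_{u',Q'}\le\av{\phi_Q}_{\infty,Q'}^{1/u}\big(\av{f\phi_Q}_{1,Q'}/z_Q\big)^{1/u'}.$$
Define $s$ by $1/2=1/s+1/u'$; note that $s>u$. As $\EE_{Q,m}\av{f\phi_Q}_{1,Q'}=z_Q$, H\"older's inequality and \eqref{phi} give
$$\big(\EE_{Q,m}\av{\chi_Q}_{u',Q'}^2\big)^{1/2}\le2^{-\eps m/s}\qquad(0\le m\le j+k).$$
So $\|\chi_Q\|_Q\le1$ when $(p,\eps)$ is replaced by $(u,\eps/s)$ in Section \ref{sthin}. For $g\ge0$, Proposition \ref{scalar} with $W=M_2g$ yields
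$$\int Ug\ls\int|f|^{1/u}\sum_Qa_{k(Q)}\av g_{2,Q^*}\chi_Q\ls\|f\|_1^{1/u}\|a\|_r\|g\|_{L^{u',r'}}.$$
This proves \eqref{Uest}.
\end{proof}

\section{Critical spectral multipliers - singular integral case}

\begin{theorem}\label{thB}
Theorem B holds, and in assertion {\rm(i)} it suffices to assume ${\rm(LR^q_p)}$ in place of ${\rm(ST^q_{p,2})}$.
\end{theorem}

For Fourier multipliers and Besov index $1$, the two assertions correspond to results of Seeger \cite{Se1,Se2}. The separation of short and long range parts below follows the approach of \cite{Se2}.

\medskip
\noindent{\bf 5.1. Square functions.}
Put $P=p'$, $P_0=p_0'$ and $\psi_j=\psi(2^{-j}\SL)$. By \cite[Proposition 2.3 and Lemma 4.5(b)]{COSY}, conditions (FS) and ${\rm(ST^\infty_{p_0,2})}$ imply
\begin{equation}\label{LP}
\Big\|\Big(\sum_j|\psi_jg|^2\Big)^{1/2}\Big\|_u\ls\|g\|_u,\qquad p_0<u<P_0,
\end{equation}
and $\|\one_{Q^*}\psi_j\|_{2\to P_0}\ls\mu(Q)^{1/P_0-1/2}$ for $Q\in\D_{-j}$. For $1\le s\le P$ we deduce
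\begin{equation}\label{LP2}
\Big\|\Big(\sum_j|\psi_jg|^2\Big)^{1/2}\Big\|_{L^{P,s}}+\Big(\sum_j\|\psi_jg\|_{L^{P,s}}^P\Big)^{1/P}\ls\|g\|_{L^{P,s}}.
\end{equation}
The first term is bounded by real interpolation. For the second, \eqref{LP} shows that $g\mapsto(\psi_jg)_j$ maps $L^u(X)$ to $L^u(X\times\ZZ)$ for $2\le u<P_0$. Hence it maps $L^{P,s}(X)$ to $L^{P,s}(X\times\ZZ)$. The norm of the latter space dominates the second term, by Minkowski's inequality in $\ell^{P/s}$ applied to $\int_0^\infty\tau^{s-1}\mu\{|\psi_jg|>\tau\}^{s/P}d\tau$.

The next lemma is a dyadic form of the tent space estimate of Coifman, Meyer and Stein \cite{CMS}. For finitely many functions $u_j\in L^2$ put
$$\mathcal Cu(y)=\sup_{I\ni y}\Big(\sum_{j\ge-k(I)}\av{u_j}_{2,I}^2\Big)^{1/2},$$
where $I$ runs over dyadic cubes.

\begin{lemma}\label{tent}
We have $\|\sum_j\psi_j^2u_j\|_P\ls\|\mathcal Cu\|_P$.
\end{lemma}

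\begin{proof}
By \eqref{LP} and duality it suffices to bound $\sum_j\int|\psi_ju_j|^2w$ by $C\|\mathcal Cu\|_P^2$, for $w\ge0$ with $\|w\|_{(P/2)'}=1$. Let $\sigma=(P_0/2)'<(P/2)'$. For $Q\in\D_{-j}$ the function $\psi_j(u_j\one_Q)$ is supported in $Q^*$, and its $L^{P_0}$ average there is at most $C\av{u_j}_{2,Q}$. Bounded overlap and H\"older's inequality give
$$\sum_j\int|\psi_ju_j|^2w\ls\sum_j\sum_{Q\in\D_{-j}}\inf_QM_\sigma w\int_Q|u_j|^2.$$
For $\tau>0$ consider the cubes in this sum with $\inf_QM_\sigma w>\tau$. The integrals $\int_Q|u_j|^2$ over those inside a maximal one $I$ add up to at most $\int_I(\mathcal Cu)^2$. Summing over $I$ and integrating in $\tau$, we bound the right side by $\int(\mathcal Cu)^2M_\sigma w\ls\|\mathcal Cu\|_P^2$.
\end{proof}

\medskip
\noindent{\bf 5.2. Proof of Theorem \ref{thB}.}
Subtracting a constant and normalising, we may assume that $F(0)=0$ and $\N^{\alpha(p)}_{q,r}(F)=1$. By duality, applied to $\bar F$, it is enough to prove $\|F(\SL)g\|_P\ls\|g\|_{L^{P,r'}}$.

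Let $H_j$ be the even extension of $\eta F(2^j\cdot)/\psi^4$. For $k\ge-j$ put
$$T_{j,k}=(\psi H_j^{(j+k)})(2^{-j}\SL),\qquad a_{j,k}=2^{(j+k)\alpha(p)}\|H_j^{(j+k)}\|_q.$$
Then $\sum_ka_{j,k}^r\ls1$. With $g_j=\psi_jg$ we have, in $L^2$,
$$F(\SL)g=\sum_j\psi_j^2u_j,\qquad u_j=\sum_{k\ge-j}T_{j,k}g_j.$$
By Fatou's lemma we may restrict $j$ to a finite set. By Lemma \ref{tent} it remains to estimate $\mathcal Cu$. This function is finite almost everywhere. Choose a measurable $\kappa\colon X\to\ZZ$ such that the cube $I(y)\in\D_{\kappa(y)}$ containing $y$ attains at least half of the supremum.

The operator $\sum_{-j\le k<k(I)}T_{j,k}$ has propagation at most $2^{k(I)}$. It is uniformly bounded on $L^2$, because $\alpha(p)>1/q$. So the terms with $k<\kappa(y)$ contribute at most $CM_2G(y)$, where $G=(\sum_j|g_j|^2)^{1/2}$. For $Q\in\D_k$ define
$$h_{j,Q}(y)=\av{T_{j,k}g_j}_{2,I(y)}\quad\text{if }y\in Q\text{ and }-j\le\kappa(y)\le k,$$
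and $h_{j,Q}(y)=0$ otherwise. This function vanishes outside $Q^\circ$, and
$$\mathcal Cu\ls M_2G+\Sigma,\qquad\Sigma=\Big(\sum_j\Big(\sum_Qh_{j,Q}\Big)^2\Big)^{1/2}.$$
Since $r'\le P$, \eqref{LP2} gives $\|M_2G\|_P\ls\|g\|_{L^{P,r'}}$. We must prove the same bound for $\Sigma$.

\smallskip
\noindent{\it Assertion} (i). Let $Q\in\D_k$ and $Q'\subset Q$. If $k(Q')<-j$, then $h_{j,Q}=0$ on $(Q')^\circ$. Otherwise we use that $I(y)\subset Q'$ for $y\in(Q')^\circ$. Thus $h_{j,Q}\ls M_2(\one_{Q'}T_{j,k}g_j)$ on $(Q')^\circ$, and
$$\av{h_{j,Q}\one_{(Q')^\circ}}_{P,Q'}\ls\av{T_{j,k}g_j}_{P,Q'}.$$
By \eqref{thin}, $\|h_{j,Q}\|_Q\ls a_{j,k}\av{g_j}_{2,Q^*}$. Proposition \ref{vector} and \eqref{LP2} give the bound for $\Sigma$.

\smallskip
\noindent{\it Assertion} (ii). Put $P_1=p_1'$ and $\delta=\alpha(p)-\alpha(p_1)=n(1/P_1-1/P)>0$. We first check that
\begin{equation}\label{p1}
\|T_{j,k}\|_{P_1\to P_1}\ls2^{-\delta(j+k)}a_{j,k}.
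\end{equation}
Let $\ell=j+k$ and $H=H_j^{(\ell)}$. On $[0,\infty)$ we have $\psi H=\sum_{\nu\in\ZZ}\eta(2^{-\nu}\cdot)\psi H$. The function $\psi$ is Schwartz and vanishes to second order at $0$. Hence, for every $M$,
$$\|\eta\,(\psi H)(2^\nu\cdot)\|_{B^{\alpha(p_1)}_{q,1}}\le C_M\min\{2^{2\nu},2^{-M\nu}\}(1+2^{\ell+\nu})^{\alpha(p_1)}2^{-\nu/q}\|H\|_q.$$
The sum over $\nu$ is at most $C2^{\ell\alpha(p_1)}\|H\|_q$. So \eqref{p1} follows from ${\rm(M^q_{p_1})}$ and duality.

For $\nu\ge0$ put $h^\nu_{j,Q}=h_{j,Q}\one_{\{\kappa=\nu-j\}}$. Let $Q\in\D_k$, and let $Q'\subset Q$ have generation $k-m$. Then $h^\nu_{j,Q}$ vanishes on $(Q')^\circ$ unless $e:=k-m+j-\nu\ge0$. In that case each $I\in\D_{\nu-j}$ inside $Q'$ satisfies $\mu(I)\gtrsim2^{-ne}\mu(Q')$, and $h^\nu_{j,Q}\le\av{T_{j,k}g_j}_{P_1,I}$ on $I$. The inclusion $\ell^{P_1}\subset\ell^P$ therefore gives
$$\av{h^\nu_{j,Q}}_{P,Q'}\ls2^{\delta e}\av{T_{j,k}g_j}_{P_1,Q'}.$$
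Since $P_1>2$, finite propagation and \eqref{p1} give
$$\big(\EE_{Q,m}\av{T_{j,k}g_j}_{P_1,Q'}^2\big)^{1/2}\le\av{T_{j,k}g_j}_{P_1,Q}\ls2^{-\delta(j+k)}a_{j,k}\av{g_j}_{P_1,Q^*}.$$
Taking $\eps=\delta$ in Section \ref{sthin}, we have shown that
$$\|h^\nu_{j,Q}\|_Q\ls2^{-\delta\nu}a_{j,k}\inf_QM_{P_1}g_j.$$
For fixed $\nu$ the sets $\{\kappa=\nu-j\}$ are disjoint. Proposition \ref{scalar} and \eqref{LP2} now yield
\begin{align*}
\|\Sigma\|_P&\le\sum_{\nu\ge0}\Big(\sum_j\Big\|\sum_Qh^\nu_{j,Q}\Big\|_P^P\Big)^{1/P}\\
&\ls\sum_{\nu\ge0}2^{-\delta\nu}\Big(\sum_j\|g_j\|_{L^{P,r'}}^P\Big)^{1/P}\ls\|g\|_{L^{P,r'}}.
\end{align*}
This completes the proof. \hfill$\Box$

\begin{proof}[Proof of Corollary C]
Condition ${\rm(ST^{q_0}_{p_0,2})}$ implies ${\rm(ST^\infty_{p_0,2})}$. Apply the bilinear Riesz-Thorin theorem to $(F,f)\mapsto F(\SL)(f\one_B)$, using the spectral theorem at $(p,q)=(2,\infty)$. For $p_0<p_1<2$ this gives ${\rm(ST^{q_1}_{p_1,2})}$ with $q_1=q_0\alpha(p_0)/\alpha(p_1)$. If $p_1>p$ is close to $p$, then $q\ge q_1$ and $1/q<\alpha(p_1)$. Theorem A gives ${\rm(M^q_{p_1})}$, so Theorem B(ii) applies.
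\end{proof}

\part{Optimality}

\section{The standard Laplace operator on the line}

We prove Theorem D(i). Write $\alpha=1/p-1/2$. Condition ${\rm(ST^q_{p,2})}$ follows from the Hausdorff-Young and H\"older inequalities. Sufficiency of the conditions on $r$ is Theorem A with index $\max\{r,p\}$. From now on suppose that the estimate holds.

\medskip
\noindent{\bf 6.1. Reduction to sequences.}
Let $\varrho_m=(-1)^{\sum_im_im_{i+1}}$ be the Rudin-Shapiro sequence, where $m_i$ are the binary digits of $m$. It satisfies the classical bound $|\sum_{2^\ell\le m<2^{\ell+1}}\varrho_me^{-im\xi}|\le2^{(\ell+1)/2}$. Define sequences
$$K_\ell(m)=2^{-\ell/p}\varrho_m\one_{[2^\ell,2^{\ell+1})}(m),$$
so that $\|\widehat K_\ell\|_\infty\ls2^{-\ell\alpha}$. We claim that for finitely supported $a$ and $c$,
\begin{equation}\label{seq}
\|K*c\|_{\ell^{p,b}}\ls\|a\|_r\|c\|_p,\qquad K=\sum_\ell a_\ell K_\ell.
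\end{equation}

Choose $\varphi$ with $\widehat\varphi\in C_c^\infty(5\pi,9\pi)$ and $\sum_k\widehat\varphi(\xi+2\pi k)=1$. The function $Ec=\sum_yc(y)\varphi(\cdot-y)$ equals $c$ on $\ZZ$, and $\|Ec\|_p\ls\|c\|_p$. It is band-limited, so Peetre's maximal inequality gives $|Ec(x)|\ls M_{1/2}(Ec)(y)$ for $|x-y|\le1$. Hence $\|c\|_{\ell^{p,b}}\ls\|Ec\|_{L^{p,b}}$.

Take $\chi\in C_c^\infty(0,1)$ equal to $1$ on $[1/2,9/10]$, and put $F(\la)=\chi(|\la|)\widehat K(10\pi|\la|)$. Then $\|F\|_{B^\alpha_{q,r}}\ls\|F\|_{B^\alpha_{\infty,r}}\ls\|a\|_r$ and $F(\SL/(10\pi))Ec=E(K*c)$. This proves \eqref{seq}.

With $c=\delta_0$ and $K=\sum_{\ell<N}K_\ell$ we get $N^{1/b}\ls N^{1/r}$. Hence $r\le b$.

\medskip
\noindent{\bf 6.2. Refocusing at many scales.}
Fix integers $M,N\ge1$. Put $k_i=i(M+1)$ and $Z=\{0,\dots,2^{k_N}-1\}$. For $1\le i\le N$ define
$$K^i=\sum_{\ell=k_{i-1}}^{k_i-2}K_\ell,\qquad c^i=2^{k_i/p}\sum_{y\in Z\cap2^{k_i}\ZZ}\varrho_y\delta_y.$$
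Let $K=\sum\epsilon_iK^i$ and $c=\sum\epsilon_ic^i$, with the same independent random signs $\epsilon_i$. At each point the non-zero values $|c^i(y)|$ form a geometric progression, so $\|c\|_p^p\ls\sum_i\|c^i\|_p^p=N|Z|$.

If $2^{k_i}$ divides $y$ and $0\le m<2^{k_i-1}$, then $\varrho_{y+m}=\varrho_y\varrho_m$. Consequently
$$K^i*c^i(x)=\varrho_xY_i(x),\qquad Y_i(x)=2^{k_i/p}|K^i(x\bmod2^{k_i})|,\qquad x\in Z.$$
The function $Y_i$ depends only on the digits of $x$ in positions $k_{i-1},\dots,k_i-1$. So the $Y_i$ are independent for the uniform probability on $Z$. Each takes the value $2^{\nu/p}$ with probability $2^{-\nu}$, for $2\le\nu\le M+1$, and vanishes otherwise. Its mean is $\gamma_M=\sum_{\nu=2}^{M+1}2^{-\nu/p'}$. If $N$ is large in terms of $M$, the law of large numbers gives $\sum_iY_i\ge N\gamma_M/2$ on at least half of $Z$.

For such $x$, the number $\Xi=K*c(x)$ is a polynomial of degree two in the signs, and $|\EE\,\Xi|=\sum_iY_i(x)$. Bonami's inequality states that $\EE\,\Xi^4\le81(\EE\,\Xi^2)^2$. By the Paley-Zygmund inequality, $|\Xi|\ge N\gamma_M/4$ with probability at least an absolute positive constant. Thus some choice of signs gives $\|K*c\|_{\ell^{p,\infty}}\gtrsim N\gamma_M|Z|^{1/p}$. By \eqref{seq},
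$$N\gamma_M\ls(NM)^{1/r}N^{1/p}.$$
Taking $M=1$ and $N\to\infty$ gives $r\le p'$. If $p=1$ and $r=\infty$, we get $M=\gamma_M\ls1$ for all $M$, which is impossible. \hfill$\Box$

\section{The Laplace operator on a graph with resonances}

We prove Theorem D(ii). Let $\omega=\sqrt2-1$, so that $\dist(m\omega,\ZZ)\gtrsim1/m$ for $m\ge1$. Form $X$ from the edges
$$E_1=[0,\pi\omega],\qquad E_2=[0,\pi(1-\omega)],\qquad E_3=[0,\infty)$$
by gluing the right ends of $E_1$ and $E_2$ to the origin of $E_3$. With the path metric and length measure, $V(x,\rho)\approx\rho$. Let $L=-d^2/dx^2$, with Dirichlet conditions at the two free ends and Kirchhoff conditions at the junction. The energy estimate for the wave equation gives (FS). Again $\alpha=1/p-1/2$.

Put $s_1=\sin\pi\omega\la$, $s_2=\sin\pi(1-\omega)\la$, $s=\sin\pi\la$ and $w=(s_1^2s_2^2+s^2)^{1/2}$. As $\omega$ is irrational, $w>0$ for $\la>0$ and $L$ has no eigenvalues. The generalised eigenfunction $e_\la$ is given on $E_1,E_2,E_3$ respectively by
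$$\frac{s_2\sin\la x}w,\qquad\frac{s_1\sin\la x}w,\qquad\frac{s_1s_2\cos\la x+s\sin\la x}w.$$
It has amplitude one on $E_3$. By the eigenfunction expansion for graphs with leads, $\mathcal Ff(\la)=\sqrt{2/\pi}\int_Xfe_\la$ is unitary from $L^2(X)$ onto $L^2(0,\infty)$ and turns $\SL$ into multiplication by $\la$. This follows from Stone's formula; see \cite{BK} for background.

\medskip
\noindent{\bf 7.1. The restriction type condition.}
We claim that
\begin{equation}\label{weak3}
|\{0<\la\le R:\|e_\la\|_\infty>\tau\}|\ls R\tau^{-3}.
\end{equation}
We may assume $\tau\ge2$. If $\|e_\la\|_\infty>\tau$, then $\sigma:=\max\{|s_1|,|s_2|\}>\tau w$. Since $\big||s_1|-|s_2|\big|\le|s|\le w<\sigma/2$, we have $w\ge\sigma^2/2$. Hence $\sigma<2/\tau$ and $|s|<2/\tau^2$.

It follows that $|\la-m|\le\tau^{-2}$ for an integer $m$ with $\dist(m\omega,\ZZ)\le2/\tau$. Here $m\ne0$, because $\sigma\le s$ for $\la\le1/2$. Such integers are separated from each other and from $0$ by at least $c\tau$. At most $CR/\tau$ of them lie in $[1,2R]$, which proves \eqref{weak3}.

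The space $L^{3,\infty}$ is normable, so $\mathcal F\colon L^1(X)\to L^{3,\infty}(0,R)$ has norm at most $CR^{1/3}$. Marcinkiewicz interpolation with the $L^2$ bound gives
$$\|\mathcal Ff\|_{L^u(0,R)}\ls R^{2\alpha/3}\|f\|_p,\qquad\frac1u=\frac12-\frac\alpha3,\quad1<p<2.$$
Let $q=3/\alpha$ and $\supp F\subset[0,R]$. H\"older's inequality gives $\|F(\SL)\|_{p\to2}\ls R^\alpha\|F(R\cdot)\|_q$, which is ${\rm(ST^q_{p,2})}$. As $p$ is arbitrary, $L$ satisfies all the hypotheses of Theorem B(i).

\medskip
\noindent{\bf 7.2. The lower bound.}
Choose integers $m_i$ with $\dist(m_i\omega,\ZZ)\le1/m_i$, $m_{i+1}\ge8m_i$ and $m_1$ large. Let $J_i=\{|\la-m_i|\le c_0m_i^{-2}\}$, where $c_0>0$ is small. On $J_i$ the functions $s_1,s_2$ have constant signs, and
$$|s_1|\approx|s_2|\approx m_i^{-1},\qquad|s|\le|s_1s_2|/8,\qquad w\approx m_i^{-2}.$$

Put $f=\one_{E_1}\sum_{i\le N}\sin m_ix$. Orthogonality on $[0,\pi]$ gives $\|f\|_p\ls N^{1/2}$. For $\la\in J_i$ and $i\le N$,
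$$\int_{E_1}f(x)\sin\la x\,dx=\frac{\pi\omega}2+O(i/m_i).$$
Hence $\mathcal Ff$ has constant sign on $J_i$, and $|\mathcal Ff|\approx m_i$ there.

Take a non-zero $\chi\ge0$ in $C_c^\infty(-c_0,c_0)$, and put $F_i(\la)=m_i^{-2\alpha}\chi(m_i^2(\la-m_i))$. For $t\approx m_i$, the function $F_i(t\cdot)$ is a bump of width $m_i^{-3}$. Its $B^\alpha_{q,1}$ norm is at most $Cm_i^{-2\alpha+3(\alpha-1/q)}=C$. Thus $\N^\alpha_{q,1}(\sum_{i\le N}\epsilon_iF_i)\ls1$ for all signs $\epsilon_i$.

Let $x\in E_3$ satisfy $x\le m_i^2$ and $\cos m_ix\ge1/2$. For $\la\in J_i$ we have $\cos\la x\ge1/4$, so $e_\la(x)$ has constant sign and $|e_\la(x)|\gtrsim1$. Therefore
$$|F_i(\SL)f(x)|\approx\Big|\int_{J_i}F_i(\la)\,\mathcal Ff(\la)\,e_\la(x)\,d\la\Big|\gtrsim m_i^{-2\alpha-1}=m_i^{-2/p}.$$
These points form a set of measure comparable to $m_i^2$. Since $L^{p,b}$ is normable,
$$N^{1/b}\ls\Big\|\max_{i\le N}|F_i(\SL)f|\Big\|_{L^{p,b}}\ls\EE\Big\|\sum_{i\le N}\epsilon_iF_i(\SL)f\Big\|_{L^{p,b}}.$$
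The estimate in Theorem D(ii) would bound the right side by $CN^{1/2}$. This forces $b\ge2$. \hfill$\Box$

\part{Applications}

\section{Standard Laplace operator, manifolds and Schr\"odinger operators}

\noindent{\bf 8.1. Radial Fourier multipliers.}
For $r\le p'$, the next result extends \cite[Theorem 1.4]{LRS2} beyond the Stein-Tomas range, as asked in that paper.

\begin{coro}
Let $n\ge2$, $1<p<2(n+2)/(n+4)$ and $p\le r\le p'$. Then
$$\|F(\sqrt{-\Delta})\|_{L^p(\RR^n)\to L^{p,r}(\RR^n)}\le C\sup_{t>0}\|\eta F(t\cdot)\|_{B^{\alpha(p)}_{2,r}}.$$
\end{coro}

For $n=2$ this covers $1<p<4/3$, which is the whole range where $\alpha(p)>1/2$.

\begin{proof}
Fix $p<p_1<2(n+2)/(n+4)$, so that $P_1=p_1'>2+4/n$. For such exponents Lee, Rogers and Seeger \cite[Theorem 1.4]{LRS1} proved
$$\Big\|\Big(\int_{-1}^1|e^{it\sqrt{-\Delta}}g|^2dt\Big)^{1/2}\Big\|_{P_1}\ls\|g\|_{B^{\alpha(p_1)-1/2}_{P_1,P_1}(\RR^n)}.$$
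Let $\widehat g$ be supported in $\{1/4\le|\xi|\le4\}$. Fourier inversion, the Cauchy-Schwarz inequality and rescaling give
\begin{align*}
\|F^{(\ell)}(\sqrt{-\Delta})g\|_{P_1}&\ls\|F^{(\ell)}\|_2\Big\|\Big(\int_{-2^\ell}^{2^\ell}|e^{it\sqrt{-\Delta}}g|^2dt\Big)^{1/2}\Big\|_{P_1}\\
&\ls2^{\ell\alpha(p_1)}\|F^{(\ell)}\|_2\|g\|_{P_1}.
\end{align*}
Summing over $\ell$ and using duality and dilations, we obtain ${\rm(M^2_{p_1})}$. Also $\alpha(p)>n/(n+2)\ge1/2$, and ${\rm(ST^\infty_{1,2})}$ holds. Now apply Theorem B(ii); the value $F(0)$ is irrelevant here.
\end{proof}

\noindent{\bf 8.2. Other operators.}
The following facts are recorded in \cite[Sections 8--10]{COSY}.
\begin{itemize}
\item The Laplacian on a closed Riemannian manifold of dimension $n\ge2$ satisfies ${\rm(SC^{2,1}_{p,2})}$ for $1\le p\le2(n+1)/(n+3)$, by Sogge's spectral cluster estimates.
\item The Laplacian on a nontrapping asymptotically conic manifold of dimension $n\ge3$ satisfies ${\rm(ST^2_{p,2})}$ in the same range, by \cite{GHS}.
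\item The operator $-\Delta+c|x|^{-2}$ on $\RR^n$, with $n\ge3$ and $c>-(n-2)^2/4$, satisfies ${\rm(ST^2_{p,2})}$ for $n/(n-\sigma)<p\le2n/(n+2)$. Here $\sigma=\max\{0,(n-2)/2-\sqrt{(n-2)^2/4+c}\}$.
\end{itemize}

\begin{coro}
For these operators and exponents, the conclusion of Theorem A holds with $q=2$. If $p>1$, then \eqref{main} holds with $q=2$ and $2\le r<p'$. If $p$ lies in the interior of the stated range, it holds for $p\le r\le p'$.
\end{coro}

\begin{proof}
In each case $\alpha(p)>1/2$, and ${\rm(LR^2_p)}$ holds by Section 2.2. This condition implies ${\rm(ST^\infty_{p,2})}$, since $[F]_{\rho,2}\ls(R\rho)^{1/2}\sup|F|$. By Theorem \ref{thA} it also implies ${\rm(M^2_p)}$. The assertions follow from Theorems \ref{thA} and \ref{thB}.
\end{proof}

On closed manifolds this includes the exponent $p=2(n+1)/(n+3)$, which is excluded in \cite{Kim}.

\begin{thebibliography}{COSY}

\bibitem[BRS]{BRS} D. Beltran, J. Roos and A. Seeger, Endpoint sparse domination for classes of multiplier transformations, arXiv:2212.12437.

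\bibitem[BK]{BK} G. Berkolaiko and P. Kuchment, {\it Introduction to quantum graphs}, Amer. Math. Soc., 2013.

\bibitem[COSY]{COSY} P. Chen, E.M. Ouhabaz, A. Sikora and L. Yan, Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner-Riesz means, {\it J. Anal. Math.} 129 (2016). Numbering refers to arXiv:1202.4052.

\bibitem[Ch1]{Ch1} M. Christ, Weak type endpoint bounds for Bochner-Riesz multipliers, {\it Rev. Mat. Iberoamericana} 3 (1987).

\bibitem[Ch2]{Ch2} M. Christ, A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral, {\it Colloq. Math.} 60/61 (1990).

\bibitem[CMS]{CMS} R. Coifman, Y. Meyer and E.M. Stein, Some new function spaces and their applications to harmonic analysis, {\it J. Funct. Anal.} 62 (1985).

\bibitem[DOS]{DOS} X.T. Duong, E.M. Ouhabaz and A. Sikora, Plancherel-type estimates and sharp spectral multipliers, {\it J. Funct. Anal.} 196 (2002).

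\bibitem[GHS]{GHS} C. Guillarmou, A. Hassell and A. Sikora, Restriction and spectral multiplier theorems on asymptotically conic manifolds, {\it Anal. PDE} 6 (2013).

\bibitem[HNS]{HNS} Y. Heo, F. Nazarov and A. Seeger, Radial Fourier multipliers in high dimensions, {\it Acta Math.} 206 (2011).

\bibitem[Kim]{Kim} J. Kim, Endpoint bounds for a class of spectral multipliers on compact manifolds, arXiv:1602.05978.

\bibitem[KU]{KU} P.C. Kunstmann and M. Uhl, Spectral multiplier theorems of H\"ormander type on Hardy and Lebesgue spaces, arXiv:1209.0358.

\bibitem[LRS1]{LRS1} S. Lee, K.M. Rogers and A. Seeger, Improved bounds for Stein's square functions, {\it Proc. London Math. Soc.} 104 (2012); arXiv:1012.2159.

\bibitem[LRS2]{LRS2} S. Lee, K.M. Rogers and A. Seeger, Square functions and maximal operators associated with radial Fourier multipliers, in {\it Advances in analysis: the legacy of Elias M. Stein}, Princeton Univ. Press, 2014; arXiv:1207.6582.

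\bibitem[Se1]{Se1} A. Seeger, A limit case of the H\"ormander multiplier theorem, {\it Monatsh. Math.} 105 (1988).

\bibitem[Se2]{Se2} A. Seeger, Remarks on singular convolution operators, {\it Studia Math.} 97 (1990).

\bibitem[Se3]{Se3} A. Seeger, Endpoint estimates for multiplier transformations on compact manifolds, {\it Indiana Univ. Math. J.} 40 (1991).

\bibitem[SYY]{SYY} A. Sikora, L. Yan and X. Yao, Sharp spectral multipliers for operators satisfying generalized Gaussian estimates, arXiv:1211.1295.

\bibitem[Tao]{Tao} T. Tao, Weak-type endpoint bounds for Riesz means, {\it Proc. Amer. Math. Soc.} 124 (1996).

\end{thebibliography}

\end{document}
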